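\documentclass[aps,pra,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Beyond trial profiles for a trapped spin-1 condensate: The exact threshold for multi-modal stationary states at zero magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational studies of a trapped spin-1 Bose-Einstein condensate at zero field compare a few trial profiles with spatially constant phases. We treat all stationary states with constant phases, with no approximation beyond mean-field theory. The trap is arbitrary, the dimension is at most three, and the couplings obey $-c_0/3\le c_1\le c_0/2$, $c_1\neq0$. We prove that below a particle number $N_c$, fixed by a linear eigenvalue problem, every such state is a rotated single-mode polar or ferromagnetic state. The threshold is sharp: whenever the eigenvalue condition fails, a multi-modal state exists with energy strictly between those two. At every particle number, all constant-phase states other than the ground states are saddle points. For harmonic traps we bound the threshold and the single-mode energy gap in closed form. With the sodium parameters of Kanjilal and Bhattacharyay, the phase-matched state is, up to symmetry, the only excited constant-phase state throughout their three-dimensional range. In their one-dimensional trap it is not the first excited state for any $N\ge750$.
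\end{abstract}

\maketitle

\section{Introduction}

An optical trap confines all Zeeman components of a spin-1 Bose-Einstein condensate together \cite{SK}. The components may share one spatial profile, as the single-mode approximation (SMA) assumes, or they may form spin domains \cite{Stenger,KU}. At zero magnetic field the outcome depends on the competition between spin-spin interaction and kinetic energy. The Thomas-Fermi (T-F) approximation therefore cannot decide it.

The ground state is well understood. Ho, and Ohmi and Machida, found it to be polar for anti-ferromagnetic interaction and fully polarized for ferromagnetic interaction \cite{Ho}. Yi \emph{et al.} examined the SMA numerically \cite{Yi}. Lin and Chern proved that it is exact for ferromagnetic ground states and for unmagnetized anti-ferromagnetic ones \cite{LC}. Their argument uses minimality, so it does not apply to the states that compete with the ground state.

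Kanjilal and Bhattacharyay \cite{KB} studied this competition by joining a T-F core smoothly to a Gaussian tail in each component. They took the phase-matched (PM) state as the first excited state of a sodium condensate and estimated its energy for $500\le N\le15000$. Their energy densities suggested a domain structure, which their simulations did not find. Later work extends the approach to nonzero field \cite{KB2,SKB}. A comparison of trial profiles cannot, however, show that the list of competing states is complete.

Complete classifications have recently been obtained for untrapped, self-attractive spin-1 gases \cite{LWWZ,high}. For trapped repulsive binary mixtures, domain states are known to bifurcate from the mixed state \cite{Navarro,Wen,CPS}. A local bifurcation analysis leaves open whether other states, of large amplitude or without symmetry, exist before the bifurcation.

In this paper we prove that they do not, for any trap. The least particle number at which a multi-modal constant-phase state exists is exactly that of the first linear bifurcation. We use three known tools: division by a scalar ground state \cite{LM}, testing an equation with the reciprocal of a positive solution \cite{BO}, and the Poincar\'e inequality, long used to exclude patterns at large diffusion \cite{CHS,DK}. The new step is a pointwise inequality that combines them with the balance of spin torque and loses no constant.

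Section II reduces the stationary problem to two real fields. Section III compares the energies of the single-mode states. Section IV states and proves the main result and applies it to harmonic traps. Section V discusses its scope. Two technical estimates are proved in the appendices.

\section{Mean field description at zero magnetic field}

We set $\hbar$ and the atomic mass to one and write $h=-\frac12\nabla^2+U(\vec r)$ on $\mathbb R^d$, $d\le3$. The trap $U\ge0$ is continuous and tends to infinity at infinity. All fields belong to $X=\{\phi\in H^1:\int U|\phi|^2<\infty\}$, which embeds compactly in $L^2$ and $L^4$. The energy is \cite{KU}
\begin{equation}\label{E}
E[\psi]=\sum_{m=-1}^1(\psi_m,h\psi_m)+\frac12\int\big(c_0n^2+c_1|\vec F|^2\big),
\end{equation}
where $n_m=|\psi_m|^2$, $n=\sum_m n_m$, $N=\int n>0$, and $\vec F$ is the spin density. As in \cite{KB}, the magnetization is not constrained. Stationary states solve the Gross-Pitaevskii equations
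\begin{align}
(h+c_0n-\mu)\psi_{\pm1}+c_1\big[(n_{\pm1}+n_0-n_{\mp1})\psi_{\pm1}+\psi_0^2\psi_{\mp1}^*\big]&=0,\label{GP1}\\
(h+c_0n-\mu)\psi_0+c_1\big[(n_1+n_{-1})\psi_0+2\psi_1\psi_{-1}\psi_0^*\big]&=0.\label{GP0}
\end{align}
A \emph{constant-phase state} is a solution $\psi_m=\sqrt{n_m(\vec r)}\,e^{-i\theta_m}$ with constant $\theta_m$. This is the class considered in \cite{KB}. No spatial symmetry is assumed. The state is \emph{single-mode} if it is a scalar function times a constant spinor, and \emph{multi-modal} otherwise.

To treat both signs of $c_1$ together, put
\begin{equation}
c=|c_1|>0,\qquad g=\max(c_0,c_0+c_1),\qquad g_0=g-c .
\end{equation}
We assume $g\ge3c$, which means $-c_0/3\le c_1\le c_0/2$. For $c_1>0$ this says only that both scattering lengths are non-negative. It holds by a wide margin for $^{23}$Na and $^{87}$Rb.

The singlet amplitude $A=\psi_0^2-2\psi_1\psi_{-1}$ obeys $|\vec F|^2+|A|^2=n^2$. Let $\Sigma=|\vec F|$ if $c_1>0$ and $\Sigma=|A|$ if $c_1<0$. The interaction energy density is then
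\begin{equation}\label{Sigma}
\tfrac12g_0n^2+\tfrac12c\,\Sigma^2,\qquad 0\le\Sigma\le n .
\end{equation}

\subsection{Scalar profiles and single-mode states}

We use two standard facts.

(F1) For $\gamma>0$ the functional $(\phi,h\phi)+\frac\gamma2\int\phi^4$ is strictly convex in the density $\phi^2$, $\phi\ge0$. It has a unique positive minimizer with $\int\phi^2=N$. These minimizers are all the positive solutions of $(h+\gamma\phi^2)\phi=\mu\phi$, and $N\mapsto\mu$ is an increasing bijection from $(0,\infty)$ to $(\inf\operatorname{spec}h,\infty)$ \cite{LSY,BO}.

(F2) Let $W\ge0$ be a continuous potential in $L^2$. A non-negative solution of $(h+W)\phi=\mu\phi$ either vanishes identically, or is strictly positive and spans the lowest eigenspace \cite{RS}.

Let $f_0$ and $f$ be the minimizers with $N$ particles for $\gamma=g_0$ and $\gamma=g$. Call their energies $E_0<E_1$, and let $\mu_f$ be the chemical potential of $f$. They give two families of single-mode solutions:
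\begin{itemize}
\item a \emph{lower state} is $f_0$ times a unit spinor with $\Sigma=0$;
\item an \emph{upper state} is $f$ times a unit spinor with $\Sigma=1$.
\end{itemize}
Each family is one orbit of spin rotations and global phase changes. The lower states are the ground states, by Eq.~(\ref{Sigma}) and $\sum_m|\nabla\psi_m|^2\ge|\nabla\sqrt n|^2$ \cite{Ho,LC}. For $c_1>0$ they include the polar, anti-ferromagnetic and anti-phase-matched states. The upper states then include the ferromagnetic state and the PM state $f\,(\frac12,\frac1{\sqrt2},\frac12)$. For $c_1<0$ the roles are exchanged.

With $L=h+gf^2-\mu_f$, the usual ground-state representation reads
\begin{equation}\label{gsr}
(f\varphi,Lf\varphi')=\frac12\int f^2\,\nabla\varphi\cdot\nabla\varphi'
\end{equation}
for real $f\varphi,f\varphi'\in X$.

\subsection{Reduction of the constant-phase states}

Define three spinors by
\begin{equation}
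\begin{array}{llll}
c_1>0:&\ \zeta=(1,0,0),&\ \zeta'=(0,0,1),&\ \zeta''=(0,0,i),\\[2pt]
c_1<0:&\ \zeta=(1,0,1)/\sqrt2,&\ \zeta'=(1,0,-1)/\sqrt2,&\ \zeta''=(0,1,0).
\end{array}
\end{equation}
For $\psi=u\zeta+v\zeta'$ with real $u,v$ we have $\Sigma=|u^2-v^2|$, so
\begin{equation}\label{Euv}
E[u,v]=(u,hu)+(v,hv)+\int\Big[\frac g2(u^2+v^2)^2-2c\,u^2v^2\Big].
\end{equation}
Equations (\ref{GP1}) and (\ref{GP0}) become
\begin{equation}\label{uv}
\big[h+gu^2+(g-2c)v^2-\mu\big]u=0,\qquad \big[h+gv^2+(g-2c)u^2-\mu\big]v=0 .
\end{equation}
We now bring every constant-phase state to this form. A constant rotation is used in a similar way for the untrapped gas in \cite{high}.

\subsubsection{States with an empty zeroth component}

If $\psi_0\equiv0$, a global phase and a rotation about $z$ make $\psi_{\pm1}\ge0$. This gives $u,v\ge0$ when $c_1>0$, and $u\ge|v|$ when $c_1<0$.

\subsubsection{Phase-matched and anti-phase-matched states}

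If $\psi_0\not\equiv0$, remove its phase from Eq.~(\ref{GP0}) and take the real part. Then (F2) gives $n_0>0$. In the same way, the imaginary parts of Eq.~(\ref{GP1}) give $n_0\sqrt{n_{\mp1}}\sin\theta_r=0$, where $\theta_r=\theta_1+\theta_{-1}-2\theta_0$. We may therefore take $\psi_0>0$, $\psi_1\ge0$, and $\psi_{-1}$ real and of one sign.

For $t=(\psi_1+\psi_{-1})/\sqrt2$ and $\alpha=(\psi_1-\psi_{-1})/\sqrt2$, the equations give
\begin{equation}
(h+c_0n+2c_1t^2-\mu)\alpha=0,\qquad (h+c_0n+2c_1t^2-\mu)\psi_0=0 .
\end{equation}
By (F2), $\alpha$ is a constant multiple of $\psi_0$. Spin rotations about $y$ fix $t$ and rotate the pair $(\alpha,\psi_0)$. One of them takes the state to $(t+b,\,0,\,t-b)/\sqrt2$, where $b=(\alpha^2+\psi_0^2)^{1/2}$.

In the anti-phase-matched case $\psi_{-1}\le0$, so $|t|\le\alpha\le b$. The rotated components have fixed signs, and we are back in the previous case. In the PM case, which here includes $\psi_{\pm1}\equiv0$, we have $t\ge0$. This gives $u\ge|v|$ when $c_1>0$, and $u,v\ge0$ when $c_1<0$.

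\subsubsection{The remaining possibility}

Suppose $u,v\ge0$. If one of them vanishes identically, the state is an upper state. Otherwise (F2) shows that both operators in Eq.~(\ref{uv}) are non-negative. Evaluate the first on $v$ and the second on $u$, and add. The result is $-2c\int(u^2-v^2)^2\ge0$. Hence $u=v$, which is a lower state.

Suppose $u\ge|v|$. The functions $\chi_\pm=(u\pm v)/\sqrt2\ge0$ solve
\begin{equation}\label{chi}
\big[h+(g-c)\chi_\pm^2+(g+c)\chi_\mp^2-\mu\big]\chi_\pm=0 .
\end{equation}
If one vanishes identically, the state is a lower state. Otherwise both are positive. If $v$ has one sign, the preceding paragraph applies to $(u,|v|)$.

Thus every constant-phase state that is neither lower nor upper is equivalent to a solution of Eq.~(\ref{uv}) with
\begin{equation}\label{multi}
u>|v|\ \text{everywhere},\qquad v\ \text{changing sign}.
\end{equation}
These are exactly the multi-modal states. For $c_1>0$ they can be rotated to $(\chi_+/\sqrt2,\chi_-,\chi_+/\sqrt2)$. Regions rich in $m=\pm1$ and regions rich in $m=0$ are then separated by a wall on which the gas is fully polarized.

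\section{Total energy comparison for the single-mode states}

The upper states are exactly degenerate, so the PM and ferromagnetic energies coincide. They differ in Ref.~\cite{KB} because Eq.~(9) there has the coefficient $c_1/2$ in front of $n_0(n_1+n_{-1}+2\sqrt{n_1n_{-1}}\cos\theta_r)$. Equation (\ref{E}) gives $c_1$, as is also used in \cite{SKB}. The correct gap is $E_1-E_0$.

Take $U=r^2/2$. Let $K$, $P$ and $I$ be the kinetic, trap and interaction energies of the scalar minimizer with coupling $\gamma$. The virial identity $P=K+dI/2$ gives
\begin{equation}\label{virial}
E=2K+\frac{d+2}2I,\qquad \mu N=2K+\frac{d+4}2I=\frac{(d+4)E-4K}{d+2}.
\end{equation}
Appendix~\ref{appB} shows that $K\le dN/4$. Since $dE/d\ln\gamma=I$,
\begin{equation}
\frac2{d+2}\Big(E-\frac{dN}2\Big)\le\frac{dE}{d\ln\gamma}\le\frac2{d+2}E .
\end{equation}
Integration from $g_0$ to $g$ gives, for every $N$,
\begin{equation}\label{gap}
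\vartheta\Big(E_0-\frac{dN}2\Big)\le E_1-E_0\le\vartheta E_0,\qquad \vartheta=(g/g_0)^{2/(d+2)}-1 .
\end{equation}

Dropping the kinetic energy gives $E\ge\frac{d+2}{d+4}\mu_{TF}N$. Here $\mu_{TF}=\frac12(3\gamma N/2)^{2/3}$ for $d=1$, and $\mu_{TF}=\frac12(15\gamma N/4\pi)^{2/5}$ for $d=3$. With Eq.~(\ref{virial}) this also yields
\begin{equation}\label{mulow}
\mu\ge\mu_{TF}-\frac d{d+2}.
\end{equation}

The three-dimensional sodium parameters of \cite{KB} are $c_0=\frac{4\pi}3\times3.88164\times10^{-3}$ and $c_1/c_0=0.0161$. At $N=15000$ they give $E_0/N\ge3.45$. The relative gap $(E_1-E_0)/E_0$ therefore lies between $0.36\%$ and $0.65\%$, while Table I of \cite{KB} gives $0.28\%$. As $N\to\infty$ it tends to $\vartheta\simeq0.64\%$.

\section{Exact threshold for multi-modal states}

Write $\langle\varphi\rangle=\int f^4\varphi\big/\!\int f^4$, and define
\begin{equation}\label{kappa}
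\kappa(N)=\inf_\varphi\frac{\frac12\int f^2|\nabla\varphi|^2}{\int f^4(\varphi-\langle\varphi\rangle)^2},\qquad N_c=\inf\{N:\kappa(N)<2c\}.
\end{equation}
The first infimum runs over non-constant real $\varphi$ with $f\varphi\in X$. Thus $\kappa$ is the first nonzero eigenvalue of the linear problem $L\phi=\kappa f^2\phi$. Our main result consists of three statements.

\begin{enumerate}
\item[(i)] \emph{If $\kappa(N')\ge2c$ for all $N'\le N$, and in particular if $N<N_c$, every constant-phase state with $N$ particles is a lower or an upper state.}
\item[(ii)] \emph{If $\kappa(N)<2c$, there is a multi-modal constant-phase state with $N$ particles and energy strictly between $E_0$ and $E_1$.}
\item[(iii)] \emph{For every $N$, the lower states are the only constant-phase states that locally minimize $E$ at fixed $N$.}
\end{enumerate}
By (i) and (ii), $N_c$ is exactly the infimum of the particle numbers of multi-modal constant-phase states.

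\subsection{Absence of multi-modal states below the threshold}

Assume the hypothesis of (i). Suppose that $(u,v)$ solves Eq.~(\ref{uv}), has $N$ particles and satisfies Eq.~(\ref{multi}). We derive a contradiction.

\subsubsection{Choice of the reference profile}

Equation (\ref{uv}) implies $\mu>\inf\operatorname{spec}h$. If $\mu\ge\mu_f(N)$, let $f$ be the scalar profile with $N'=N$ particles. Otherwise (F1) provides a profile with $N'<N$ particles and chemical potential $\mu$, and in this subsection we call that profile $f$. In both cases
\begin{equation}\label{ref}
\kappa(N')\ge2c,\qquad \mu\ge\mu_f,\qquad(\mu-\mu_f)(N-N')=0 .
\end{equation}
Introduce
\begin{equation}
a=\frac{g_0}c\ge2,\qquad x=\frac uf,\qquad y=\frac vf,\qquad D=\frac{\mu-\mu_f}{cf^2}.
\end{equation}
Then $x>|y|$, and Eq.~(\ref{ref}) gives
\begin{equation}\label{D}
D\ge0,\qquad\langle D(x^2+y^2-1)\rangle=0 .
\end{equation}
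We also use the combinations
\begin{equation}\label{vars}
s=x^2-1+\frac{a-1}{a+1}y^2,\qquad \eta=\sqrt{\frac{2a}{a+1}}\,y,\qquad w=x^2-y^2=1+s-\eta^2>0 .
\end{equation}
Changing the sign of $v$ if necessary, we arrange that $\ell=\langle\eta\rangle\ge0$.

Put $\mathcal Q(\varphi,\varphi')=\int f^2\nabla\varphi\cdot\nabla\varphi'\big/\big(2c\int f^4\big)$. The condition $\kappa\ge2c$ becomes
\begin{equation}\label{poinc}
\mathcal Q(\varphi,\varphi)\ge2\big(\langle\varphi^2\rangle-\langle\varphi\rangle^2\big).
\end{equation}
By Eq.~(\ref{gsr}), the stationary equations say that, whenever $f\varphi\in X$,
\begin{align}
\mathcal Q(x,\varphi)&=-\big\langle[(a+1)s-D]\,x\varphi\big\rangle,\label{W1}\\
\mathcal Q(y,\varphi)&=-\big\langle[(a+1)s-2w-D]\,y\varphi\big\rangle.\label{W2}
\end{align}
All averages below are finite because $u,v,f\in L^2\cap L^4$. Every Lipschitz function of $x$ is an admissible $\varphi$, because $f\nabla x\in L^2$ by Eq.~(\ref{gsr}).

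\subsubsection{Four consequences of stationarity}

First take $\varphi=\max(2^{-1/2}-x,0)$ in Eq.~(\ref{W1}). The left side is $-\mathcal Q(\varphi,\varphi)\le0$. Where $\varphi>0$ we have $(a+1)s\le2ax^2-(a+1)<-1$, so the right side is at least $\langle x\varphi\rangle$. Hence $\varphi\equiv0$. Together with Eq.~(\ref{vars}) this gives
\begin{equation}\label{range}
\max(w,\tfrac12)\le x^2\le1+s .
\end{equation}

Second, $\varphi=1/x$ is now admissible in Eq.~(\ref{W1}). It gives
\begin{equation}\label{spos}
(a+1)\langle s\rangle=\langle D\rangle+\mathcal Q(\ln x,\ln x)\ge0 .
\end{equation}

Third, take $\varphi=y$ in Eq.~(\ref{W1}) and $\varphi=x$ in Eq.~(\ref{W2}), and subtract. This gives the balance of spin torque,
\begin{equation}\label{torque}
\langle\eta xw\rangle=0 .
\end{equation}

Fourth, take $\varphi=x-1/x$ in Eq.~(\ref{W1}) and $\varphi=y$ in Eq.~(\ref{W2}), and add. The terms with $D$ cancel by Eq.~(\ref{D}). We drop $\mathcal Q(\ln x,\ln x)\ge0$ and apply Eq.~(\ref{poinc}) to $y$, which leaves
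\begin{equation}
\mathcal Q(x,x)+\big\langle(a+1)s(x^2+y^2-1)+2(1-w)y^2\big\rangle\le2\langle y\rangle^2 .
\end{equation}
Now substitute $x^2+y^2-1=s+\eta^2/a$, $1-w=\eta^2-s$ and $2y^2=(a+1)\eta^2/a$. The terms in $s\eta^2$ cancel, and
\begin{equation}\label{moment}
\langle as^2+\eta^4\rangle+\frac a{a+1}\mathcal Q(x,x)\le\ell^2 .
\end{equation}
In particular $\ell^4\le\langle\eta^4\rangle\le\ell^2$, so $0\le\ell\le1$.

\subsubsection{Exclusion of unbalanced states}

If symmetry forced $\ell=0$, Eq.~(\ref{moment}) would already finish the proof. A core-shell structure or an off-centre wall need not have $\ell=0$. To cover these cases, define
\begin{equation}\label{G}
G=as^2-\ell s+\eta^4+\ell^2-2\ell\eta(1-xw).
\end{equation}
Appendix~\ref{appA} proves that Eqs.~(\ref{vars}) and (\ref{range}) and $0\le\ell\le1$ imply, at every point,
\begin{equation}\label{point}
G\ge\big(a-\tfrac95\big)s^2 .
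\end{equation}
On the other hand, Eqs.~(\ref{torque}), (\ref{spos}) and (\ref{moment}) give
\begin{equation}
\langle G\rangle=\langle as^2+\eta^4\rangle-\ell^2-\ell\langle s\rangle\le-\frac a{a+1}\mathcal Q(x,x).
\end{equation}
Since $a\ge2$, it follows that $s\equiv0$ and that $x$ is constant. By Eq.~(\ref{vars}), $y^2$ is constant too. The continuous function $y$ then cannot change sign, contrary to Eq.~(\ref{multi}). This proves (i).

\subsection{Variational construction of a state below the upper level}

Let $\kappa(N)<2c$, and let $f$ again have $N$ particles. Consider the energy (\ref{Euv}) on the sphere $\int(u^2+v^2)=N$ in $X\times X$. Its minimizers are the four points $(\pm f_0,\pm f_0)/\sqrt2$. Define
\begin{equation}
E_*=\inf_{\rm paths}\ \max_{\rm path}E,
\end{equation}
where the continuous paths join $(f_0,f_0)/\sqrt2$ to $(f_0,-f_0)/\sqrt2$.

By the compact embeddings, every minimizing sequence has a subsequence converging in $X$ to one of the four minimizers. The energy is thus bounded away from $E_0$ on a small sphere around the starting point. Every path crosses that sphere, so $E_*>E_0$.

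To show $E_*<E_1$, use the fields $(u,v)=f(\cos\Theta,\sin\Theta)$. They have $N$ particles, and
\begin{equation}\label{Theta}
E-E_1=\frac12\int f^2|\nabla\Theta|^2-\frac c2\int f^4\sin^22\Theta .
\end{equation}
Choose $\varphi$ with $\langle\varphi\rangle=0$ whose quotient in Eq.~(\ref{kappa}) is below $2c$. By truncating and subtracting the mean, we may take it bounded. For $\Theta=\theta+\epsilon\varphi$ with constants $\theta,\epsilon$, the quadratic part of Eq.~(\ref{Theta}) is
\begin{equation}\label{quad}
-2c\,\theta^2\!\int f^4+\epsilon^2\Big(\frac12\int f^2|\nabla\varphi|^2-2c\int f^4\varphi^2\Big).
\end{equation}
This form is negative definite.

Move from $\theta=\pi/4$ to $\theta=-\pi/4$ along $\epsilon=0$, avoiding the origin by a small half circle in the $(\theta,\epsilon)$ plane. Then $E<E_1$ all the way. Join the two ends to the minimizers by interpolating the density linearly between $f^2$ and $f_0^2$ at $\Theta=\pm\pi/4$. Convexity in the density keeps $E<E_1$ on these pieces. Hence $E_*<E_1$.

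Replacing $\chi_\pm=(u\pm v)/\sqrt2$ by $|\chi_\pm|$ preserves continuity, energy, norm and end points. So there is a sequence of paths in the closed cone $u\ge|v|$ whose maxima tend to $E_*$. We apply the min-max principle in the following form \cite{Gh}. For a $C^1$ functional on a complete manifold, with min-max level above the values at the end points, there are points whose energies tend to that level, whose constrained gradients tend to zero, and whose distances from a given minimizing sequence of paths tend to zero.

These points are bounded in $X\times X$, and so are their Lagrange multipliers. Along a subsequence the cubic and multiplier terms converge in the dual space, by compactness. Inverting $h+1$ shows that the points converge in $X\times X$. The limit solves Eq.~(\ref{uv}), has $u\ge|v|$ and has energy $E_*$. It gives a constant-phase state, namely $(\chi_+/\sqrt2,\chi_-,\chi_+/\sqrt2)$ for $c_1>0$ and $(\chi_+,0,\chi_-)$ for $c_1<0$. Since $E_0<E_*<E_1$, this state is multi-modal. This proves (ii).

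\subsection{Absence of metastable domains}

Take an upper state $(u,v)=(f,0)$ or a multi-modal state. In both cases the operator $H_v=h+gv^2+(g-2c)u^2-\mu$ has a negative eigenvalue. For the upper state, $(f,H_vf)=-2c\int f^4<0$. For the multi-modal state, the zero mode $v$ changes sign and so is not the lowest eigenfunction.

Let $\xi$ be a real eigenfunction with negative eigenvalue, and put $\psi_\epsilon=u\zeta+v\zeta'+\epsilon\xi\zeta''$. Its interaction energy is that of Eq.~(\ref{Euv}) with $v^2$ replaced by $v^2+\epsilon^2\xi^2$. Therefore
\begin{equation}
(E-\mu N)[\psi_\epsilon]-(E-\mu N)[u\zeta+v\zeta']=\epsilon^2(\xi,H_v\xi)+O(\epsilon^4).
\end{equation}
Restoring the particle number multiplies $\psi_\epsilon$ by $1+O(\epsilon^2)$. By stationarity this changes $E-\mu N$ only at order $\epsilon^4$. The energy at fixed $N$ thus decreases, which proves (iii).

\subsection{The same threshold for fields with arbitrary phases}

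The condition $\kappa\ge2c$ also has a variational meaning with no restriction on phases. Let $\mathcal C$ be the set of all complex fields with $N$ particles whose projection $\int f^3\psi$ is a multiple, possibly zero, of a unit spinor with $\Sigma=1$. This set contains the upper states and excludes the ground states. We claim that
\begin{equation}\label{C}
\inf_{\mathcal C}E=E_1\quad\text{if and only if}\quad\kappa(N)\ge2c .
\end{equation}

Equation (\ref{Sigma}) and $E_1=\mu_fN-\frac g2\int f^4$ give the identity
\begin{equation}
E[\psi]-E_1=\sum_m(\psi_m,L\psi_m)-c\int f^2(n-\Sigma)+\frac{g_0}2\int(n-f^2)^2+\frac c2\int(\Sigma-f^2)^2 .
\end{equation}
For $\psi\in\mathcal C$, rotate the projection into the component $m_*=1$ if $c_1>0$, and into $m_*=0$ if $c_1<0$. From $|\vec F|\ge n_1-n_{-1}$ and $|A|\ge n_0-n_1-n_{-1}$ we get $n-\Sigma\le2\sum_{m\ne m_*}n_m$. For $m\ne m_*$ we have $\langle\psi_m/f\rangle=0$, so $(\psi_m,L\psi_m)\ge\kappa\int f^2n_m$. As $L\ge0$, it follows that $E\ge E_1$ when $\kappa\ge2c$.

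When $\kappa<2c$, the integral $\int f^4\sin\Theta$ changes sign along the half circle used after Eq.~(\ref{quad}). Where it vanishes, the field lies in $\mathcal C$ and has $E<E_1$. This proves Eq.~(\ref{C}).

\subsection{Three-dimensional and quasi-one-dimensional harmonic confinement}

For $U=r^2/2$, Appendix~\ref{appB} proves that, for every $N$,
\begin{equation}\label{kbounds}
\frac g{\mu_f^2}\le\kappa\le\frac{(d+4)^2\,g}{8(\mu_f-d/2)^2}.
\end{equation}
Since $\mu_f$ increases with $N$, we obtain two explicit criteria:
\begin{align}
\mu_f\le\sqrt{g/2c}&\quad\Longrightarrow\quad\text{statement (i) applies},\label{crit1}\\
\mu_f>\frac d2+\frac{d+4}4\sqrt{g/c}&\quad\Longrightarrow\quad\text{statement (ii) applies}.\label{crit2}
\end{align}
In particular $0<N_c<\infty$, and $gN_c$ is of order $(g/c)^{(d+2)/4}$ for weak spin interaction. For sodium $g/c\simeq63.1$. The bound in Eq.~(\ref{crit1}) then exceeds $5.61$. The bound in Eq.~(\ref{crit2}) is below $10.44$ for $d=1$ and below $15.41$ for $d=3$.

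\subsubsection{Isotropic three-dimensional trap}

With the parameters of Sec.~III, $gN<248$ at $N=15000$. A Gaussian of width $\sigma=1.8$ gives
\begin{equation}
\frac{E_1}N\le\frac34\big(\sigma^2+\sigma^{-2}\big)+\frac{gN}{2(2\pi)^{3/2}\sigma^3}<4.02 .
\end{equation}
The uncertainty relation $KP\ge9N^2/16$ and $P\le E_1$ give $K/N>0.139$. Equation (\ref{virial}) then yields $\mu_f<5.52$, so Eq.~(\ref{crit1}) holds. Throughout the range $N\le15000$ of \cite{KB}, the PM state and its rotations are therefore the only excited constant-phase states.

For $N\ge3\times10^5$, Eq.~(\ref{mulow}) gives $\mu_f>15.5$. A multi-modal state then lies below the PM state.

\subsubsection{Quasi-one-dimensional trap}

Reference \cite{KB} uses $\lambda_0^{1D}=0.046157$ and normalizes on the half line, which corresponds to $c_0=2\lambda_0^{1D}$ here. For $N\ge750$ this gives $gN>70.3$, and Eq.~(\ref{mulow}) gives $\mu_f>10.8$. So Eq.~(\ref{crit2}) holds, and the PM state is not the first excited state.

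This includes $N=1000$, where Ref.~\cite{KB} looked for domains. A stationary domain structure does exist there. By (iii) it is a saddle point, which is consistent with its absence after imaginary-time propagation.

\section{Discussion}

We have determined exactly when multi-modal constant-phase states first appear in a trapped spin-1 condensate at zero field. Below $N_c$ there are only two energy levels, and all sub-component densities are fixed multiples of $f_0^2$ or $f^2$. In this regime the SMA is exact for the excited level as well as for the ground state, and a variational calculation needs only a scalar profile. Whenever $\kappa<2c$, a further level lies between the two, and trial functions with proportional components miss it. No constant-phase domain structure is metastable at any particle number.

Statements (i) and (ii) also apply to the symmetric immiscible mixture (\ref{chi}) with a common chemical potential. They show that, in any trap, no branch of positive solutions with $\chi_+\ne\chi_-$ reaches below the particle number of the first linear bifurcation.

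The result has the following limits. The classification does not include vortices or general sign-changing states, although Eq.~(\ref{C}) allows arbitrary phases. We have not proved that $\kappa$ decreases monotonically with $N$. Between $N_c$ and the bound (\ref{crit2}), existence is therefore established only where $\kappa(N)<2c$. The restriction $g\ge3c$ comes from the pointwise inequality and may not be necessary. Finally, statement (iii) concerns energetic stability, and makes no claim about conservative dynamics.

\appendix

\section{The pointwise inequality}\label{appA}

Let $0\le\ell\le1$, $x>0$, $w=1+s-\eta^2>0$ and $\max(w,\frac12)\le x^2\le1+s$. We prove Eq.~(\ref{point}) in three cases.

\emph{Case 1: $\eta(1-xw)\le0$.} Here $G\ge as^2-\ell s+\ell^2\ge(a-\frac14)s^2$.

\emph{Case 2: $\eta>0$ and $xw<1$.} Since $x\ge\sqrt w$, we have $w<1$. Put $\rho=\sqrt{1-w}$, so that $s=\eta^2-\rho^2$.

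We first check that $x(1+\rho)\ge1$. For $\rho\ge\frac12$ this follows from $x\ge2^{-1/2}$. For $\rho<\frac12$ it follows from $x\ge w$, because $w(1+\rho)=1+\rho(1-\rho-\rho^2)\ge1$.

Multiplying by $1-\rho$ gives $1-xw\le\rho$. Hence
\begin{equation}
\begin{split}
G&\ge as^2-\ell s+\eta^4+\ell^2-2\ell\eta\rho\\
&=\big(a-\tfrac14\big)s^2+\big(\ell-\eta\rho-\tfrac s2\big)^2+\eta(\eta+\rho)(\eta-\rho)^2\ \ge\ \big(a-\tfrac14\big)s^2 .
\end{split}
\end{equation}

\emph{Case 3: $\eta=-\tau<0$ and $xw>1$.} Put $R=\sqrt{1+s}$. Then $1<xw\le R^3$, so $s>0$. Also
\begin{equation}
xw-1\le Rw-1=R(s-\tau^2)+R-1\le R(s-\tau^2)+\frac s2 .
\end{equation}
Maximizing over $\tau$ gives $2\tau(s-\tau^2)\le\frac4{3\sqrt3}s^{3/2}\le\frac45s^{3/2}$. Since $R\sqrt s\le s+\frac12$, we obtain
\begin{equation}
2\tau(xw-1)\le\tfrac45s^2+\tfrac25s+\tau s .
\end{equation}
Next, $\ell\tau s\le\frac12\ell s+\frac12\tau^2s\le\frac12\ell s+\tau^4+\frac1{16}s^2$. Thus
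\begin{equation}
2\ell\tau(xw-1)\le\tfrac{69}{80}s^2+\tfrac9{10}\ell s+\tau^4 ,
\end{equation}
and so
\begin{equation}
G\ge\big(a-\tfrac{69}{80}\big)s^2-\tfrac{19}{10}\ell s+\ell^2\ge\big(a-\tfrac{69}{80}-\tfrac{361}{400}\big)s^2\ge\big(a-\tfrac95\big)s^2 .
\end{equation}

\section{Estimates for the harmonic trap}\label{appB}

\subsection{Shape of the scalar profile}

The argument holds for any coupling $g>0$. By rearrangement and uniqueness, $f$ is radial and non-increasing. It is also smooth. Put $S=-f'/(rf)\ge0$ and $W=gf^2$. The scalar equation becomes
\begin{equation}\label{ric}
rS'=r^2S^2-dS+2\mu_f-r^2-2W .
\end{equation}
Differentiate it and use $W'=-2rSW$. For $J=r^{d+1}f^2S'$ this gives
\begin{equation}
J'=2r^{d+1}f^2B,\qquad B=S^2+2WS-1,\qquad J(0)=0 .
\end{equation}
By Eq.~(\ref{ric}), $|J|/r\le Cr^{d-1}(f'^2+r^2f^2)$ for $r\ge1$, with some constant $C$. The right side is integrable, so $|J|$ cannot stay bounded away from zero at infinity.

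Suppose $J$ is negative somewhere. Then there is a point where $J<0$ and $B<0$. As long as $J<0$, both $S$ and $W$ are non-increasing, so $B$ stays negative and $J$ keeps decreasing. This contradicts the previous paragraph. Hence $S'\ge0$.

If $S>1$ at some point, then $B>0$ from there on and $J\ge0$ increases strictly. This is impossible for the same reason, so $S\le1$. Consequently
\begin{equation}
K=\frac12\int r^2S^2f^2\le\frac12\int r^2Sf^2=-\frac14\int\vec r\cdot\nabla f^2=\frac{dN}4 .
\end{equation}

Since $J\ge0$ near the origin, $B(0)\ge0$. Equation (\ref{ric}) gives $2W(0)=2\mu_f-dS(0)$. Together these yield $2\mu_fS(0)\ge1+(d-1)S(0)^2$. Therefore
\begin{equation}\label{Sbounds}
S\ge\frac1{2\mu_f},\qquad gf^2\le\mu_f .
\end{equation}

\subsection{Bounds on the eigenvalue}

The Hessian of $-\ln f^4$ has eigenvalues $4S$ (tangential) and $4(S+rS')$ (radial). Both are at least $2/\mu_f$. The Brascamp-Lieb inequality \cite{BL} states that a probability density $e^{-\Phi}$ with Hessian $\Phi''\ge\lambda>0$ satisfies $\operatorname{Var}\varphi\le\lambda^{-1}\int e^{-\Phi}|\nabla\varphi|^2$. With Eq.~(\ref{Sbounds}) it gives
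\begin{equation}
\int f^4(\varphi-\langle\varphi\rangle)^2\le\frac{\mu_f}2\int f^4|\nabla\varphi|^2\le\frac{\mu_f^2}{2g}\int f^2|\nabla\varphi|^2 .
\end{equation}
This is the lower bound in Eq.~(\ref{kbounds}).

For the upper bound, take a Cartesian coordinate as $\varphi$. Since $\int f^4=2I/g$, this gives $\kappa\le dgN/(4I\langle r^2\rangle)$.

The ratio $f^4(r/\sqrt2)/f^2(r)$ has logarithmic derivative $2r[S(r)-S(r/\sqrt2)]\ge0$. The mean of $r^2$ with weight $f^4(r/\sqrt2)$ is therefore at least its mean with weight $f^2(r)$. In other words, $2\langle r^2\rangle\ge2P/N\ge dI/N$. It follows that $\kappa\le gN^2/(2I^2)$.

Finally, Eq.~(\ref{virial}) and $K\le dN/4$ give $I\ge2N(\mu_f-d/2)/(d+4)$. This is the upper bound in Eq.~(\ref{kbounds}).

\begin{thebibliography}{99}
\bibitem{SK} D. M. Stamper-Kurn \emph{et al.}, Phys. Rev. Lett. \textbf{80}, 2027 (1998).
\bibitem{Stenger} J. Stenger \emph{et al.}, Nature \textbf{396}, 345 (1998).
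\bibitem{KU} Y. Kawaguchi and M. Ueda, Phys. Rep. \textbf{520}, 253 (2012).
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. \textbf{81}, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. \textbf{67}, 1822 (1998).
\bibitem{Yi} S. Yi, \"O. E. M\"ustecapl{\i}o\u{g}lu, C. P. Sun, and L. You, Phys. Rev. A \textbf{66}, 011601 (2002).
\bibitem{LC} L. Lin and I-L. Chern, arXiv:1102.0832; see also arXiv:1302.0279.
\bibitem{KB} P. K. Kanjilal and A. Bhattacharyay, arXiv:2106.03703. Equation and table numbers refer to the preprint.
\bibitem{KB2} P. K. Kanjilal and A. Bhattacharyay, arXiv:2301.06856.
\bibitem{SKB} S. Satapathy, P. K. Kanjilal, and A. Bhattacharyay, arXiv:2601.18764.
\bibitem{LWWZ} X. Luo, C. Wei, J. Wei, and M. Zhen, arXiv:2610.04411.
\bibitem{high} \emph{Complete classification of solutions for spin-1 Bose-Einstein condensates in higher dimensions}, arXiv:2612.43124.
\bibitem{Navarro} R. Navarro, R. Carretero-Gonz\'alez, and P. G. Kevrekidis, arXiv:0906.3316.
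\bibitem{Wen} L. Wen, W. M. Liu, Y. Cai, J. M. Zhang, and J. Hu, arXiv:1204.1256.
\bibitem{CPS} A. Contreras, D. E. Pelinovsky, and V. Slastikov, arXiv:2110.00422.
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. \textbf{77}, 1 (1999).
\bibitem{BO} H. Brezis and L. Oswald, Nonlinear Anal. \textbf{10}, 55 (1986).
\bibitem{CHS} E. Conway, D. Hoff, and J. Smoller, SIAM J. Appl. Math. \textbf{35}, 1 (1978); W.-M. Ni and I. Takagi, Trans. Amer. Math. Soc. \textbf{297}, 351 (1986).
\bibitem{DK} J. Dolbeault and M. Kowalczyk, Ann. Fac. Sci. Toulouse Math. \textbf{26}, 949 (2017).
\bibitem{LSY} E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. A \textbf{61}, 043602 (2000).
\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Sec.~XIII.12.
\bibitem{Gh} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory} (Cambridge University Press, 1993), Theorem 3.2.
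\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\end{thebibliography}

\end{document}
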